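\documentclass[12pt]{amsart}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{oq}[thm]{Question}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\OO{\mathcal O}
\newcommand\SL{\mathrm{SL}_2}
\newcommand\GL{\mathrm{GL}_2}
\newcommand\PGL{\mathrm{PGL}_2}
\newcommand\ff{\mathbf f}
\newcommand\bg{\mathbf g}
\newcommand\hh{\mathbf h}
\newcommand\etp[1]{\mathfrak e\left(#1\right)}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\begin{document}

\title[Correspondence among congruences]{The range of the correspondence among congruences for generalized Frobenius partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

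\begin{abstract}
Chen and Zhu related the generalized Frobenius partition functions $c\psi_{k,\beta}$ and $c\psi_{k,\beta'}$ by a modular transformation when $(2\beta,k)=(2\beta',k)$, and asked which pairs are related by linear combinations of transformations. We answer this for every $k$. For such pairs we prove that every Ramanujan-type congruence passes from $\beta$ to $\beta'$, away from an explicit set of primes dividing $2k$. Using Galois representations we also prove a converse. In particular, all congruences prime to $6k$ of Andrews' function $c\phi_k$ pass to $c\psi_{k,\beta}$ if and only if $k/(k,2\beta)$ is $1$ or a prime power. When $k/(k,2)$ is squarefree we settle the question for all pairs. We also prove two congruences for $k=56$ which Chen observed numerically.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-colored generalized Frobenius partition function $c\phi_k(n)$ goes back to Andrews \cite{An84}, who found that $5$ divides $c\phi_2(5n+3)$. Paule and Radu \cite{PR12} extended this to all powers of $5$. Jiang, Rolen and Woodbury \cite{JRW22} placed $c\phi_k=c\psi_{k,k/2}$ in a family $c\psi_{k,\beta}$ indexed by $\mathfrak B_k=\{\beta\in\frac k2+\Z:0\le\beta\le\frac k2\}$. The series $\sum_n c\psi_{k,\beta}(n)q^n$ is the coefficient of $\zeta^\beta$ in
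\[
F_k(q,\zeta)=\zeta^{k/2}\prod_{n\ge1}(1+\zeta q^n)^k(1+\zeta^{-1}q^{n-1})^k .
\]
With $q=\etp\tau=e^{2\pi i\tau}$, put
\[
f_{k,\beta}=q^{\kappa_\beta}\sum_{n\ge0}c\psi_{k,\beta}(n)q^n,\qquad \kappa_\beta=\frac k{12}-\frac{\beta^2}{2k}.
\]

Garvan, Sellers and Smoot \cite{GSS24} carried the Paule--Radu family over to $c\psi_{2,0}$ and asked what happens for general $k$. Chen and Zhu \cite{CZ25} showed that the $f_{k,\beta}$ form a vector-valued modular form of weight $-1/2$. When $(2\beta,k)=(2\beta',k)$, their Theorem 1.3 gives a modular transformation between the $U_p$-sequences attached to $\beta$ and $\beta'$. To obtain a congruence from it, one needs a proof of the first family by modular functions, and one must check that the transforms of those functions are $p$-integral \cite[\S5.3]{CZ25}. Outside these classes they treated one example, $k=3$ and $p=5$.

Wang and Wang \cite{WW25} then treated $k=4$ and $p=7$. Recently Chen \cite{Ch26} determined the primes $\ell\nmid6k$ for which $\ell\mid n+\kappa_\beta$ implies $\ell\mid c\psi_{k,\beta}(n)$ for all $\beta$ at once. For prime $k$ he sketched a proof that this congruence for one $\beta$ implies it for the others. In this paper we consider arbitrary $k$, arbitrary progressions and arbitrary odd moduli.

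\subsection{A criterion for modular correspondence}
Following \cite{CZ25}, write $\beta\succeq\beta'$ if $f_{k,\beta'}$ is a linear combination of the functions $f_{k,\beta}|_{-1/2}\gamma$ with $\gamma\in\SL(\Z)$. Throughout we put
\[
j=\tfrac k2-\beta,\qquad j'=\tfrac k2-\beta',\qquad k_\beta=k/(k,2\beta).
\]
For a prime $p\mid k$, let $e$, $e^*$ and $v$ be the exponents of $p$ in $k$, $k/(k,2)$ and $(j,k)$. Define sets of integers
\[
I_p^+(\beta)=\{i:0\le i\le\min(v,e^*/2)\},\qquad I_p^-(\beta)=\{i:0\le i\le\min(v,e^*-v-1)\},
\]
with one exception: if $p=2$ and $e-v-2<v$, then $e-v-2$ is removed from $I_2^+(\beta)$. The following answers \cite[Question 7.6]{CZ25}.

\begin{thm}\label{thm:crit}
We have $\beta\succeq\beta'$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $I_p^+(\beta')\subseteq I_p^+(\beta)$ for all $p\mid k$;
\item[(b)] $k_{\beta'}$ is $1$ or a prime power, or else $I_p^-(\beta')\subseteq I_p^-(\beta)$ for all $p\mid k$.
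\end{enumerate}
\end{thm}

\subsection{An unconditional correspondence of congruences}
For rational numbers, $\nu\equiv x\pmod M$ means that $\nu-x\in M\Z_p$ for all $p\mid M$. If $f=\sum c(\nu)q^\nu$, we write $f[M,x]$ for the sum of the terms with $\nu\equiv x\pmod M$. For $0\le r<M$, the congruence $c\psi_{k,\beta}(Mn+r)\equiv0\pmod m$ thus reads $f_{k,\beta}[M,r+\kappa_\beta]\equiv0\pmod m$.

\begin{thm}\label{thm:transfer}
Let $\beta\succeq\beta'$. Let $M,m$ be positive integers, with $m$ odd, such that each prime factor of $Mm$ has the same exponent in $(j,k)$ and in $(j',k)$. Let $a$ be an integer prime to $Mm$ with $aj\equiv j'\pmod{p^e}$ whenever $p\mid Mm$ and $p^e\Vert k$. Then, for every $x\in\Q$,
\[
f_{k,\beta}[M,x]\equiv0\pmod m\quad\Longrightarrow\quad f_{k,\beta'}[M,a^2x]\equiv0\pmod m.
\]
\end{thm}

Such an $a$ always exists, and $a=1$ works if $(Mm,k)=1$. If $(2\beta,k)=(2\beta',k)$, all odd $M$ and $m$ are allowed. So the correspondence of \cite[Theorem 1.3]{CZ25} always carries congruences, however the first one was proved. For $k=2,3,4$ every pair satisfies $\beta\succeq\beta'$. Hence in each of \cite{GSS24}, \cite[Theorem 1.4]{CZ25} and \cite{WW25}, any one of the families implies the others.

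\subsection{The converse}
The next theorem shows that the correspondence can fail, and that it then fails by an unbounded power of the prime.

\begin{thm}\label{thm:converse}
Suppose that $k_{\beta'}$ has at least two distinct prime factors, one of which does not divide $k_\beta$. Then for infinitely many primes $\ell$ there is an integer $s\ge1$ with the following property. For every $\alpha\ge1$ there are integers $M$ and $x$, with $(M,6k)=1$, such that
\[
f_{k,\beta}[M,x]\equiv0\pmod{\ell^\alpha},\qquad f_{k,\beta'}[M,x]\not\equiv0\pmod{\ell^s}.
\]
\end{thm}

Write $\beta\to\beta'$ if $f_{k,\beta}[M,x]\equiv0\pmod m$ implies $f_{k,\beta'}[M,x]\equiv0\pmod m$ whenever $(Mm,6k)=1$.

\begin{coro}\label{coro:main}
\begin{enumerate}
\item[(i)] For every $k$, we have $k/2\to\beta$ if and only if $k_\beta$ is $1$ or a prime power. Thus the congruences of $c\phi_k$ pass to all $c\psi_{k,\beta}$ exactly when $k=p^e$ or $2p^e$, with $p$ prime and $e\ge0$.
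\item[(ii)] If $k/(k,2)$ is squarefree, the following are equivalent: $\beta\to\beta'$; $\beta\succeq\beta'$; $k_{\beta'}$ is prime or divides $k_\beta$.
\end{enumerate}
\end{coro}

When $k/(k,2)$ is not squarefree, some pairs are covered by neither Theorem \ref{thm:transfer} nor Theorem \ref{thm:converse}. We do not classify these pairs. One might expect $\to$ and $\succeq$ to agree for all $k$, but this is false, and both outcomes occur among the remaining pairs.

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item[(i)] For $k=9$ we have $\beta\to\beta'$ for all $\beta,\beta'$, although $7/2\not\succeq9/2$.
\item[(ii)] For all $n\ge0$ we have $c\psi_{56,7}(13n+2)\equiv c\psi_{56,21}(13n+12)\equiv0\pmod{13}$.
\end{enumerate}
\end{thm}

Chen \cite[\S4]{Ch26} found the congruences in (ii) by computation and left them unproved. He noted that $c\psi_{56,0}(4)\equiv5\pmod{13}$. Hence $7\not\to0$ for $k=56$, although $k_0=1$.

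\subsection{Organization of the paper and notations}
Section \ref{sec:tools} collects the tools. Theorems \ref{thm:crit}, \ref{thm:transfer}, \ref{thm:converse} and \ref{thm:examples} are proved in Sections \ref{sec:crit}, \ref{sec:transfer}, \ref{sec:converse} and \ref{sec:examples} respectively. Section \ref{sec:misc} gives some further consequences.

The use of the Deligne--Rapoport $q$-expansion principle to move congruences is due to Radu \cite{Ra13}. Raum \cite{Rau23} recast it in terms of representations, and it also underlies Chen's argument for prime $k$. The congruences constructed in Section \ref{sec:converse} are of the types studied by Ono \cite{On00}, Treneer \cite{Tr06}, and Ahlgren, Allen and Tang \cite{AAT22}. The additional task here is to prove that they fail for a second form.

For each prime $\ell$ we fix a valuation ring $\OO\subset\overline\Q$ above $\ell$, with maximal ideal $\mathfrak l$. For $C\subseteq\Q$, $f[C]$ is the subseries of $f$ with exponents in $C$. A dot between vectors denotes the standard bilinear form, and $\delta_j$ is a standard basis vector. The symbols $\eta$, $\Delta$ and $E_w$ have their usual meaning.

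\section{Metaplectic groups and Hecke operators}\label{sec:tools}

\subsection{Local actions}
Consider all weakly holomorphic forms of a fixed half-integral weight, with the theta multiplier, on principal congruence subgroups. The slash action of the double cover of $\SL(\Q)$ on this space extends by continuity to a right action of the metaplectic cover of $\SL(\mathbb A_f)$; see \cite{Ge76}. Let $\widetilde G_p\supset\widetilde K_p$ be the preimages of $\SL(\Q_p)\supset\SL(\Z_p)$. The groups $\widetilde G_p$ for different $p$ commute. On a given form, an element of $\widetilde K_p$ acts as a suitable lift of any matrix in $\SL(\Z)$ which is close enough to it at $p$ and to the identity elsewhere.

Let $X(u),Y(u)\in\widetilde G_p$ be the canonical lifts of the upper and lower unipotent matrices with entry $u\in\Q_p$. The element $X(u)$ multiplies the coefficient of $q^\nu$ by $\etp{\{u\nu\}_p}$, where $\{\cdot\}_p$ is the $p$-adic fractional part. Hence, for $n\ge1$,
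\begin{equation}\label{eq:sieve}
f[p^n,x]\text{ is the average of }\etp{-\{ux\}_p}f|X(u)\text{ over }u\in p^{-n}\Z_p .
\end{equation}
In particular, $f\mapsto f[M,x]$ commutes with $\widetilde G_p$ for $p\nmid M$.

\begin{lemm}\label{lemm:DR}
Suppose that the coefficients of $f$ lie in a cyclotomic field and in $\ell^s\OO$. Then the same is true of $f|g$ if $g\in\widetilde K_p$ with $p\ne\ell$, or if $g\in\widetilde K_\ell$ is upper triangular.
\end{lemm}
\begin{proof}
Let $F$ be a holomorphic form of integral weight on $\Gamma(N)$ with coefficients in $\Z[\etp{1/N}]$. Suppose that the lower left entry of $\gamma\in\SL(\Z)$ is divisible by the $\ell$-part of $N$. Then $F$ and $F|\gamma$ are divisible by the same power of each prime above $\ell$ \cite[VII, Corollaire 3.12]{DR73}. Apply this to a constant multiple of $\eta^nf$, with $n$ odd and large. The lemma follows because $\SL(\Z)$ multiplies $\eta$ by roots of unity, and $\eta^{\pm1}$ have integer coefficients.
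\end{proof}

\subsection{Vector-valued forms}
Let $D=\Z/k\Z$ and $\mathfrak q(j)=j(k-j)/2k\bmod1$. Put $f_j=f_{k,k/2-j}$ for $0\le j\le k/2$, and extend this to $j\in D$ by $f_{-j}=f_j$. Theorem 1.1 of \cite{CZ25} becomes
\[
f_j\big|\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=\etp{\mathfrak q(j)-\tfrac k{24}}f_j,\qquad
f_j\big|\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=\frac{\etp{1/8}}{\sqrt k}\sum_{y\in D}\etp{\tfrac{jy}k}f_y .
\]
So $\ff=(f_j)_{j\in D}$ satisfies $\ff|\gamma=\rho(\gamma)\ff$, where $\rho$ is the Weil representation of $(D,\mathfrak q)$ multiplied by the character of $\eta^{-k}$.

Let $(N,6k)=1$. A \emph{form of type $\rho$ and level $N$} is a vector $\bg=(g_j)$ of forms of weight $\lambda+\frac12$, with $\lambda$ odd and $g_{-j}=g_j$, which transforms by $\rho$ under the cover of $\Gamma_0(N)$. Forms of type $\bar\rho$ are defined likewise, with $\lambda$ even.

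Write $\C^D=\bigotimes_{p\mid k}\C^{D_p}$ with $D_p=\Z/p^e\Z$. The Weil representation is the tensor product of those of the $D_p$. For $p\mid k$, the group $\widetilde K_p$ acts on all forms of type $\rho$ by the same matrices. Up to roots of unity, these are the matrices of the Weil representation of $D_p$. In particular, a lift of $\operatorname{diag}(a,a^{-1})$ multiplies the $p$-component of the index $j$ by $a$, and the form by a root of unity (cf.\ \cite[Theorem 4.2]{CZ25}). For $p\nmid k$, the group $\widetilde K_p$ acts on $\ff$ by roots of unity.

\subsection{Hecke operators}
Let $Q\nmid6kN$ be prime, and let $\bg$ be of type $\rho$ or $\bar\rho$ with coefficients $c_j(\nu)$. Define $T_Q\bg$ to have the coefficients
\begin{equation}\label{eq:hecke}
Q^{1-\lambda}c_{Qj}(Q^2\nu)+\leg{(-1)^\lambda2k\nu}{Q}c_j(\nu)+Q^\lambda c_{j/Q}(\nu/Q^2).
\end{equation}
On each component this is a normalization of Shimura's operator $T(Q^2)$ \cite{Sh73}, with the diamond operators given by \cite[Theorem 4.2]{CZ25}; compare \cite{BS10}. It belongs to the spherical Hecke algebra of $\widetilde G_Q$, so it preserves type and level. On cusp forms the $T_Q$ are commuting self-adjoint operators.

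For $\omega\in\{0,1\}$, let $C_Q^\omega$ be the set of $Q$-integral $\nu$ with $Q^2\nmid\nu$ and $\leg{-2k\nu}Q=\omega$. The case $\omega=1$ of part (b) below is a variant of a theorem of Bruinier \cite{Br99}.

\begin{lemm}\label{lemm:trace}
Let $\bg$ be of type $\rho$ and level $N$, and let $Q\nmid6kN$.
\begin{enumerate}
\item[(a)] The form $\bg[Q,0]$ has type $\rho$ and level $NQ^2$, and its trace to level $N$ is $(Q+1)\bg$.
\item[(b)] The form $\bg[C_Q^\omega]$ has type $\rho$ and level $NQ^4$. If $\bg$ has rational coefficients, $\ell\nmid2Q$ and $\bg[C_Q^\omega]\equiv0\pmod{\ell^s}$, then
\[
(Q-1)\bigl(T_Q^2-(Q+1)^2\bigr)\bg\equiv0\pmod{\ell^s}.
\]
\end{enumerate}
\end{lemm}
\begin{proof}
We have $\widetilde K_Q=K\times\{\pm1\}$, where $K$ is generated by $X(\Z_Q)$ and $Y(\Z_Q)$, and $K$ fixes $\bg$. Our sets of exponents are defined modulo $Q^n$, with $n=1$ or $2$, and are stable under squares of units. So the subseries are fixed by the upper triangular elements of $K$. For $u\in Q^{-n}\Z_Q$ and $t\in Q^{2n}\Z_Q$, the element $X(u)Y(t)X(-u)$ is a square in $\widetilde K_Q$ and hence lies in $K$. By \eqref{eq:sieve}, the subseries have level $NQ^{2n}$. The trace is therefore $Q^{2n-1}(Q+1)$ times the average over $K$.

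Put $w(u)=Y(-1/u)X(u)Y(-1/u)$. For a unit $b$, the Steinberg relations give $w(bu)\in(b,u)_QKw(u)$, where $(\cdot,\cdot)_Q$ is the Hilbert symbol. Hence
\begin{equation}\label{eq:coset}
KX(b/Q^n)K=\leg bQ^nKX(1/Q^n)K\qquad(n\ge1).
\end{equation}
Now $\bg[Q,0]=Q^{-1}\sum_{b\bmod Q}\bg|X(b/Q)$. On averaging over $K$, the terms with $b\ne0$ cancel by \eqref{eq:coset}. This proves (a).

Let $W_n$ be the Hecke operator of $KX(1/Q^n)K$, which has $Q^{2n-1}(Q+1)$ cosets. Let $\mathfrak g=\sum_b\leg bQ\etp{b/Q}$ and $\mathsf T=W_1/\mathfrak g$. The cosets of the $\leg bQX(b/Q)$ contribute $\mathfrak g\leg\nu Qc_j(\nu)$ to $W_1$. Comparison with \eqref{eq:hecke} gives $\mathsf T=\pm T_Q$. By \eqref{eq:sieve} and \eqref{eq:coset}, the traces of $\bg[C_Q^1]$ and $\bg[C_Q^0]$ are
\[
\tfrac12(Q-1)(Q+1\pm\mathsf T)\bg\qquad\text{and}\qquad(Q-1)\bigl(Q(Q+1)-W_2/Q\bigr)\bg .
\]
In the Hecke algebra, $W_2$ is $\pm W_1^2$ plus terms of lower degree in $W_1$. Since $\mathfrak g^2=\pm Q$, the second operator is $\pm(Q-1)$ times a monic quadratic polynomial in $\mathsf T$. This computation is valid for any $K$-invariant form. The series $\sum_nq^{dn^2}$ with $Q\nmid d$ has no exponent in $C_Q^0$ and has $\mathsf T$-eigenvalue $\leg dQ(Q+1)$. So the polynomial is $\mathsf T^2-(Q+1)^2$. By Lemma \ref{lemm:DR}, the trace of a form divisible by $\ell^s$ is divisible by $\ell^s$, and (b) follows.
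\end{proof}

\section{Linear combinations of modular transformations}\label{sec:crit}

Fix $p^e\Vert k$. On $D_p$ the form $\mathfrak q$ is $ux^2/p^e$ for odd $p$, and $ux^2/2^{e+1}$ for $p=2$, with $u$ a unit. Let $R$ be the ring generated by $1/2p$ and all roots of unity. Let $\mathcal A_p$ be the $R$-span of the matrices of the Weil representation of $D_p$. It is generated by the symmetric matrices
\[
T=\operatorname{diag}\bigl(\etp{\mathfrak q(x)}\bigr),\qquad S=p^{-e/2}(\zeta^{xy})_{x,y},
\]
where $\zeta$ is a primitive $p^e$-th root of unity. It contains the involution $\iota_p=S^2\colon\delta_x\mapsto\delta_{-x}$. Since $\mathcal A_p$ is closed under transposition, for $A\in\mathcal A_p$ and $\xi\in\C^D$ we have
\begin{equation}\label{eq:realize}
(A\xi)\cdot\ff=\sum_nc_n(\xi\cdot\ff)|g_n\quad\text{with finitely many }c_n\in R,\ g_n\in\widetilde K_p .
\end{equation}

For $0\le i\le e^*/2$, let $V_i\subseteq R^{D_p}$ consist of the functions supported on $p^iD_p$ and invariant under translation by $p^{e-i}D_p$. Put $V_i=0$ for larger $i$. The subgroup $p^{e-i}D_p$ is isotropic, so $V_i$ is the Weil representation of $p^iD_p/p^{e-i}D_p\cong\Z/p^{e-2i}\Z$. Let $N_i^\pm$ be the part of the orthogonal complement of $V_{i+1}$ in $V_i$ on which $\iota_p=\pm1$. Then $R^{D_p}$ is the orthogonal direct sum of the $\mathcal A_p$-modules $N_i^\pm$, and the projections are defined over $\Z[1/2p]$. Over $\C$ this is the known decomposition into irreducibles; see \cite[\S6]{Sk08}. For congruences we need an integral version.

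\begin{lemm}\label{lemm:local}
\begin{enumerate}
\item[(a)] We have $\mathcal A_p=\prod_{i,\pm}\operatorname{End}_R(N_i^\pm)$.
\item[(b)] The projection of $\delta_j$ to $N_i^\pm$ is nonzero exactly when $i\in I_p^\pm(\beta)$. In that case one of its coordinates is a unit of $R$.
\end{enumerate}
Consequently $\mathcal A_p\delta_j$ is the sum of the $N_i^\pm$ with $i\in I_p^\pm(\beta)$.
\end{lemm}
\begin{proof}
(a) Fix a sign and put $w_x=\delta_x\pm\delta_{-x}$. We may assume $w_1\ne0$, as otherwise $p^e=2$ and $N_0^\pm=0$. The order of $T$ is a power of $p$, so its spectral projections lie in $\mathcal A_p$. For a unit $x$, the eigenspace containing $\delta_x$ is spanned by $\delta_x$ and $\delta_{-x}$. Using $\iota_p$, we see that $\mathcal A_p$ contains the map $\xi\mapsto(\xi\cdot w_1)w_1$.

We claim that $\mathcal A_pw_1=N_0^\pm$. For a unit $x$, a spectral projection of $Sw_1$ is $p^{-e/2}(\zeta^x\pm\zeta^{-x})w_x$. If $p^e>4$, the factor $\zeta^x\pm\zeta^{-x}$ divides $1-\zeta^{4x}$, which divides $p$. If $p^e\le4$, then $x=\pm1$. In both cases $w_x\in\mathcal A_pw_1$. Subtracting from $Sw_x$ its part supported on units, we obtain the function $y\mapsto\zeta^{xy}\pm\zeta^{-xy}$ on $pD_p$.

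For $e=1$ this gives $2\delta_0$ in the even case, which suffices. For $e\ge2$, the characters $y\mapsto\zeta^{xy}$ of $pD_p$ are exactly those that are nontrivial on $p^{e-1}D_p$. They span over $R$ the functions on $pD_p$ with sum zero on each coset of $p^{e-1}D_p$. This proves the claim unless $p^e=4$. In that case we have obtained $\delta_0-\delta_2$, and applying $T$ gives $\delta_0+\delta_2$.

By the claim and closure under transposition, $\mathcal A_p$ contains $\xi\mapsto(\xi\cdot w)w'$ for all $w,w'\in N_0^\pm$. These maps span $\operatorname{End}_R(N_0^\pm)$, because the bilinear form is perfect on an orthogonal summand. In particular $\mathcal A_p$ contains the projection to $V_1$, and (a) follows by induction on $e$.

(b) The projection of $\delta_j$ to $V_i$ vanishes unless $i\le v$. For $i\le v$ it is $p^{-i}\delta_x$, as a function on $\Z/p^{e-2i}\Z$, where $x=j/p^i$ has order $p^{\max(0,e-i-v)}$. The projection of $\delta_x$ to $N_i^+\oplus N_i^-$ is $\delta_x$ if $x$ is a unit or $V_{i+1}=0$. Otherwise it is $\delta_x-p^{-1}\sum_{ph=0}\delta_{x+h}$. Its odd part vanishes exactly when $2x=0$. Its even part vanishes exactly when $p=2$ and $x$ is a nonunit of order $4$. These are the conditions defining $I_p^\pm(\beta)$. In all other cases the same formulas exhibit a coordinate of the form $\pm2^{-a}p^{-b}$.
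\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The set $I_p^+(\beta)$ is never empty, and $I_p^-(\beta)$ is nonempty exactly when $p\mid k_\beta$. Call $\varepsilon=(\varepsilon_p)_{p\mid k}$ a \emph{sign vector} if $\varepsilon_p=\pm1$ and $\prod\varepsilon_p=1$. The even part of $\C^D$ is the direct sum of the invariant subspaces spanned by the $\bigotimes_pN_{i_p}^{\varepsilon_p}$, with $\varepsilon$ a sign vector. The map $\xi\mapsto\xi\cdot\ff$ kills the odd part. It is injective on the even part, since the $f_{k,\beta}$ have distinct leading exponents.

Suppose that $\beta\succeq\beta'$. Then $\delta_j$ has nonzero projection to every summand to which $\delta_{j'}$ has nonzero projection. Taking all signs positive gives (a). If $k_{\beta'}$ has at least two prime factors, take minus signs at exactly two of them, in all possible ways. This gives (b).

Conversely, assume (a) and (b). At a prime where both inclusions hold, Lemma \ref{lemm:local} gives $A_p\in\mathcal A_p$ with $A_p\delta_j=\delta_{j'}$. If the inclusion for $I_p^-$ fails, then $k_{\beta'}$ is a power of $p$, so $j'$ and $-j'$ agree at all other primes. At this prime we choose $A_p$ with $A_p\delta_j=\frac12(\delta_{j'}+\delta_{-j'})$. In either case $A=\bigotimes A_p$ can be chosen so that
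\begin{equation}\label{eq:A}
(A\delta_j)\cdot\ff=f_{j'},\qquad A_p=1\text{ whenever }j\equiv j'\pmod{p^e}.
\end{equation}
By \eqref{eq:realize}, $\beta\succeq\beta'$.
\end{proof}

\section{Correspondence of congruences}\label{sec:transfer}

\begin{prop}\label{prop:transfer}
Let $\ell$ be an odd prime. Let $A=\bigotimes_{p\mid k}A_p$, where $A_p\in\mathcal A_p$ and $A_p=1$ for $p\mid M\ell$. If $f_j[M,x]\equiv0\pmod{\ell^s}$, then $((A\delta_j)\cdot\ff)[M,x]\equiv0\pmod{\ell^s}$.
\end{prop}
\begin{proof}
Apply \eqref{eq:realize} at each prime $p\mid k$ not dividing $M\ell$. The $c_n$ lie in $\OO$, since $\ell\nmid2p$. The $g_n$ commute with taking the subseries by \eqref{eq:sieve}, and they preserve divisibility by $\ell^s$ by Lemma \ref{lemm:DR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $\ell^s\Vert m$. Let $h$ be the product over $p\mid Mm$ of lifts of $\operatorname{diag}(a,a^{-1})$ to $\widetilde K_p$. Then $f_j|h$ is a root of unity times $f_{j''}$, where $j''$ agrees with $j'$ at the primes dividing $Mm$ and with $j$ elsewhere. Since $X(u)h=hX(a^{-2}u)$ at these primes, \eqref{eq:sieve} gives
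\[
f_j[M,x]\,|\,h=(f_j|h)[M,a^2x].
\]
By Lemma \ref{lemm:DR}, $f_{j''}[M,a^2x]\equiv0\pmod{\ell^s}$. We have $(j'',k)=(j,k)$, so the construction of \eqref{eq:A} applies to the pair $j'',j'$. It gives $A_p=1$ for all $p\mid Mm$, and Proposition \ref{prop:transfer} completes the proof.
\end{proof}

\section{Congruences which do not correspond}\label{sec:converse}

We shall attach Galois representations modulo $\ell$ to the parts of $\ff[\ell,0]$ with different sign vectors, and then separate these parts by Hecke operators. The first step is to show that a known representation occurs in the part that we wish to keep.

\subsection{Detecting an eigenform}
By an \emph{eigenform} we mean a nonzero holomorphic form $\hh$ of type $\rho$ or $\bar\rho$, level $N$ and weight $\lambda+\frac12\ge\frac52$, with $T_Q\hh=t(Q)\hh$ for all $Q\nmid6kN$. If $\hh$ is cuspidal, the Shimura correspondence attaches to it a newform $F$ of weight $2\lambda$ and trivial character, with $Q$-th coefficient $Q^{\lambda-1}t(Q)$. The level of $F$ is bounded in terms of $k$ and $N$. A Tate twist of Deligne's $\ell$-adic representation of $F$ satisfies
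\begin{equation}\label{eq:galois}
\operatorname{tr}r(\mathrm{Frob}_Q)=t(Q),\qquad\det r(\mathrm{Frob}_Q)=Q .
\end{equation}
If $\hh$ is not cuspidal, a nonzero constant term at some cusp gives $t(Q)=\psi(Q)Q^\lambda+\bar\psi(Q)Q^{1-\lambda}$ for a Dirichlet character $\psi$. Then \eqref{eq:galois} holds with a reducible $r$. In both cases $\bar r$ denotes the semisimple reduction of $r$ modulo $\mathfrak l$.

In this subsection $\bg=\sum\mathbf c(\nu)q^\nu$ has type $\rho$, level $1$ and weight $-\frac12$. Also $\hh=\sum\mathbf a(\nu)q^\nu$ is a cusp form of type $\bar\rho$, level $1$ and weight $\frac52+2i$, with $i\ge0$. Put
\[
\{\bg,\hh\}=\sum_{\nu>0}\nu^{-i}\,\mathbf c(-\nu)\cdot\mathbf a(\nu).
\]
A change of summation variables in \eqref{eq:hecke} shows that
\begin{equation}\label{eq:adjoint}
\{T_Q\bg,\hh\}=\{\bg,T_Q\hh\}.
\end{equation}

\begin{lemm}\label{lemm:exist}
If $\bg\ne0$, then for some $i$ there is an eigenform $\hh$ as above with $\{\bg,\hh\}\ne0$, whose coefficients are algebraic integers and whose newform does not have complex multiplication.
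\end{lemm}
\begin{proof}
The number of CM newforms of a given weight and bounded level is bounded independently of the weight. Fix $Q\nmid6k$. For each $i$ there is thus a monic polynomial $P_i$, of bounded degree, such that $P_i(T_Q)$ kills all CM eigenforms of weight $\frac52+2i$. The form $\bg$ has a pole, and $T_Q$ multiplies its order by $Q^2$. So $P_i(T_Q)\bg$ has a pole, of order at most an integer $B$ independent of $i$.

Suppose that $P_i(T_Q)\bg$ pairs to zero with all cusp forms of weight $\frac52+2i$. By Serre duality \cite[Theorem 3.1]{Bo99}, a linear relation among the coefficients of all cusp forms of type $\bar\rho$ and weight $w$ is the principal part of a form of type $\rho$ and weight $2-w$. We obtain a nonzero form of weight $-\frac12-2i$ with a pole of order at most $B$. Multiplying by $\Delta^B$ shows that this is impossible for $i\ge6B$.

For such $i$, \eqref{eq:adjoint} shows that $\{\bg,\cdot\}$ is nonzero on the image of $P_i(T_Q)$, hence on some non-CM eigenspace. The cusp forms have a basis with cyclotomic integer coefficients, so this eigenspace has a basis with algebraic integer coefficients.
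\end{proof}

The next lemma turns a congruence into information on the principal part. Its proof adapts the trace argument of Serre \cite[\S3]{Se73}. It is essential that $s$ does not depend on $\bg$.

\begin{lemm}\label{lemm:key}
Let $\ell\nmid6k$ and $\ell>i+1$, and let $\hh$ have coefficients in $\OO$. There is an $s\ge1$ with the following property. If $\bg$ has coefficients in $\OO$, has no negative exponent divisible by $\ell$, and satisfies $\bg[\ell,0]\equiv0\pmod{\ell^s}$, then $\{\bg,\hh\}\in\mathfrak l$.
\end{lemm}
\begin{proof}
Let $\theta=q\,d/dq$. In weight $w$, the operator $E_{\ell-1}(\theta-\frac w{12}E_2)+\frac w{12}E_{\ell+1}$ raises the weight by $\ell+1$ and is congruent to $\theta$ modulo $\ell$. Apply it $\ell-1-i$ times to $\hh$. We obtain a form $\hh^*$ of weight $\frac52+d(\ell-1)$, where $d=\ell+1-i$. The constant term of the scalar form $\bg\cdot\hh^*$ is congruent to $\{\bg,\hh\}$ modulo $\ell$.

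Call a weakly holomorphic scalar form $G$ on $\Gamma_0(\ell^2)$ \emph{integral} if $G|\gamma$ has coefficients in $\OO$ for every $\gamma\in\SL(\Z)$. We claim that $G=\ell^2\,\bg[\ell,0]\cdot\hh^*$ is integral. We have $\bg[\ell,0]=\ell^{-1}\sum_{b\bmod\ell}\bg(\tau+24kb/\ell)$. Putting matrices of determinant $\ell^2$ in Hermite normal form, we see that the transform of each summand by $\gamma$ is
\[
\pm(d'/\ell)^{1/2}\rho(\gamma')\,\bg\bigl((a'\tau+b')/d'\bigr),\qquad a'd'=\ell^2 .
\]
The entries of $\rho(\gamma')$ lie in $\OO$, and the claim follows. By Lemma \ref{lemm:trace}(a), the trace of $G$ to $\SL(\Z)$ is $(\ell+1)\ell^2\,\bg\cdot\hh^*$.

Consider the modular functions
\[
z=\ell^{12}\Delta(\ell^2\tau)/\Delta(\ell\tau),\qquad Z=z^{\ell^2},\qquad H=E_{\ell-1}^{12}/\Delta^{\ell-1}.
\]
For $\gamma\notin\Gamma_0(\ell^2)$, the function $z|\gamma$ has the form
\[
\frac{\Delta(\tau+b/\ell)}{\Delta(\ell\tau)}\qquad\text{or}\qquad\frac{\Delta((\tau+b)/\ell^2)}{\Delta((\tau+b)/\ell)} .
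\]
These series and their inverses have coefficients in $\OO$. Let $\varpi=1-\etp{1/\ell^2}$. Since $E_{\ell-1}\equiv1$ and $\Delta(\ell\tau)\equiv\Delta^\ell$ modulo $\ell$, each $Z|\gamma$ with $\gamma\in\SL(\Z)$ is congruent modulo $\varpi$ to $0$, $H^{\ell^2}$ or $H$. Thus $Z(Z-H)(Z-H^{\ell^2})/\varpi$ is integral. In the ring of integral modular functions we get $Z^3\in(\varpi,H)$. Therefore $z^n\in(\ell^3,H^d)$ for some $n$ depending only on $\ell$ and $d$.

Take $s=12n$. If $\bg[\ell,0]\equiv0\pmod{\ell^s}$, then $G/z^n$ is integral. Taking the trace of $G=z^n\cdot(G/z^n)$ gives
\[
(\ell+1)\ell^2\,\bg\cdot\hh^*=\ell^3A+H^dB,
\]
with $A$ and $B$ integral of level $1$. Now $H^dB/E_{\ell-1}^d$ is weakly holomorphic of weight $2$ on $\SL(\Z)$, so its constant term is zero. Hence the series $((\ell+1)\bg\cdot\hh^*-\ell A)/E_{\ell-1}^d$ has constant term zero. Reducing modulo $\ell$ proves the lemma.
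\end{proof}

\subsection{Signs and Galois representations}
For Jacobi forms of level one, the relation between signs and Atkin--Lehner eigenvalues is due to Skoruppa and Zagier \cite{SZ88}. We deduce the version we need from Waldspurger's theory.

\begin{lemm}\label{lemm:sign}
Let $p\mid k$ be odd. There are a character $\chi$ of order at most $2$ and a constant $c$, depending only on $k$ and $p$, with the following property. If $\hh$ is a cuspidal eigenform of type $\rho$ with newform $F$, and $\iota_p\hh=\varepsilon_p\hh$, then the local root number of $F\otimes\chi$ at $p$ is $c\varepsilon_p$.
\end{lemm}
\begin{proof}
We recall the following from \cite{Wa91}; see also \cite[\S3]{BM07}. Fix the standard additive character $\psi$. To each irreducible genuine cuspidal representation $\sigma$ orthogonal to the unary theta series is attached a cuspidal representation $\Pi$ of $\PGL$. Let $a\in\Q_p^\times$, let $\chi_a=(a,\cdot)_p$, and let $\psi^a(u)=\psi_p(au)$. If $\sigma_p$ is spherical or has a $\psi^a$-Whittaker model, then it is the theta lift of $\Pi_p\otimes\chi_a$ with respect to $\psi^a$. On this theta lift, a fixed element above $-I$ acts by $\epsilon(\frac12,\Pi_p\otimes\chi_a)$ times a constant depending only on $\psi^a$.

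After projecting, we may assume that the components of $\hh$ lie in one $\sigma$, and that the $p$-factor of the values of $\hh$ lies in the span of one $N_i^{\varepsilon_p}$. Comparing Hecke eigenvalues, we see that $\Pi$ corresponds to a twist of $F$ by a character of order at most $2$ depending only on $k$.

Take $a=up^{-e}$, with $u$ as in Section \ref{sec:crit}. If $2i=e$, then $\sigma_p$ is spherical. If $2i<e$, the irreducibility of $N_i^{\varepsilon_p}$ shows that some component $h_j$ with $p^i\Vert j$ is nonzero. Its exponents lie in $uj^2p^{-e}+\Z_p\subset a\Q_p^{\times2}$, so $\sigma_p$ has a $\psi^a$-Whittaker model. Finally, the element above $-I$ acts on all forms of type $\rho$ by a fixed multiple of $\iota_p$. This proves the lemma.
\end{proof}

\begin{lemm}\label{lemm:rigid}
Let $F_0$ be a non-CM newform of even weight and trivial character, and let $p$ be an odd prime. For all sufficiently large $\ell$ the following holds. Let $F$ be any newform with trivial character such that $\bar r\cong\bar r_0$, both representations being normalized to have cyclotomic determinant. Then $F\otimes\chi$ and $F_0\otimes\chi$ have the same root number at $p$ for every $\chi$ of order at most $2$.
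\end{lemm}
\begin{proof}
There are only four local twists, so we may assume $\chi=1$. Take $\ell\nmid p(p^2-1)$. By local-global compatibility \cite{Ca86}, the restrictions of $r$ and $r_0$ at $p$ give the Langlands parameters of the local components $\Pi_p$ and $\Pi_{0,p}$, up to a fixed unramified twist.

A supercuspidal parameter of determinant $1$ is induced from a quadratic extension, and the order of its image divides a power of $p(p+1)$. This order is prime to $\ell$, so the reduction is irreducible and determines the parameter. Thus if one of $\Pi_p,\Pi_{0,p}$ is supercuspidal, they are isomorphic.

Otherwise the semisimplified parameters have the form $\mu\oplus\mu^{-1}$. The restriction of $\mu$ to $\Z_p^\times$ has order prime to $\ell$, so it is the same for both forms up to inversion. If it is nontrivial, both root numbers equal $\mu(-1)$.

In the remaining case, each component is either unramified, with root number $1$, or a twist $\mathrm{St}\otimes\xi$ of the Steinberg representation with $\xi$ unramified and $\xi^2=1$. The latter has root number $-\xi(p)$ and Frobenius trace $\xi(p)(p+1)$. If both components are of the second kind, the characters $\xi$ therefore agree. If $\Pi_{0,p}$ is unramified, its Frobenius trace has absolute value at most $2\sqrt p<p+1$. So for large $\ell$ it is not congruent to $\pm(p+1)$, and $\Pi_p$ is unramified too. If $\Pi_{0,p}$ is of the second kind, then $\bar r_0$ is ramified at $p$ for large $\ell$, and so $\Pi_p$ is ramified. Indeed, otherwise level lowering \cite{Ri90,Di95} would make $F_0$ congruent, modulo infinitely many primes, to one of finitely many newforms of bounded weight and of bounded level prime to $p$. This contradicts strong multiplicity one.
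\end{proof}

\begin{lemm}\label{lemm:cheb}
Let $\ell\ge7$. Let $\bar r$ and $\bar r_0$ be nonisomorphic continuous representations of $\operatorname{Gal}(\overline\Q/\Q)$ in $\GL(\overline\F_\ell)$, with cyclotomic determinant and Frobenius traces $t(Q)$ and $t_0(Q)$. Suppose that $\bar r_0$ has image $\GL(\F_\ell)$. Then for some $\omega\in\{0,1\}$ there are infinitely many primes $Q$ such that, in $\overline\F_\ell$,
\[
t(Q)=\omega,\qquad(Q-1)\bigl(t_0(Q)-\omega\bigr)\bigl(t_0(Q)^2-(Q+1)^2\bigr)\ne0 .
\]
\end{lemm}
\begin{proof}
By Chebotarev's theorem it suffices to find one suitable Galois element. The group $\bar r_0(\ker\bar r)$ is a normal subgroup of $\SL(\F_\ell)$. Suppose first that it is the whole group. Multiplying complex conjugation by an element of $\ker\bar r$, we get an element with determinant $-1$, $t=0$ and $t_0=1$. Take $\omega=0$.

Otherwise $\bar r_0(\ker\bar r)\subseteq\{\pm1\}$, and the projective image of $\bar r$ maps onto $\PGL(\F_\ell)$. By Dickson's classification of the finite subgroups of $\PGL(\overline\F_\ell)$, this image is conjugate to $\PGL(\F_\ell)$. All automorphisms of that group are inner. Hence $\bar r\cong\bar r_0\otimes\xi$, and $\xi$ has order $2$ since the determinants agree and $\bar r\not\cong\bar r_0$. The group $\bar r_0(\ker\xi)$ contains all matrices of square determinant. So there is an element with $\xi=-1$, $t_0=-1$ and determinant different from $1$ and $-2$. It has $t=1$, and we take $\omega=1$.
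\end{proof}

\subsection{Proofs of Theorem \ref{thm:converse} and Corollary \ref{coro:main}}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
\textbf{Step 1: the forms to be separated.} For a sign vector $\varepsilon$, let $\ff^\varepsilon$ be the part of $\ff$ on which each $\iota_p$ acts by $\varepsilon_p$. Choose distinct primes $p_1,p_2\mid k_{\beta'}$ with $p_1\nmid k_\beta$. Let $\varepsilon'$ be the sign vector which is negative exactly at $p_1$ and $p_2$. As $\iota_{p_1}$ fixes $\delta_j$, we have
\begin{equation}\label{eq:fj}
f_j=\sum_{\varepsilon\ne\varepsilon'}f_j^\varepsilon .
\end{equation}
Choose $i_p\in I_p^{\varepsilon'_p}(\beta')$ for each $p\mid k$, and let $\ff'$ be the projection of $\ff$ to $\bigotimes_pN_{i_p}^{\varepsilon'_p}$. It is nonzero because $\xi\mapsto\xi\cdot\ff$ is injective on even vectors. The forms $\ff'$ and $\ff^\varepsilon$ have type $\rho$, level $1$ and coefficients in $\Z[1/2k]$. By Lemma \ref{lemm:local}, each component of $\ff'$ is $(A\delta_{j'})\cdot\ff$ for some $A=\bigotimes A_p$. So for $(M\ell,6k)=1$, Proposition \ref{prop:transfer} gives
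\begin{equation}\label{eq:inherit}
f_{j'}[M,x]\equiv0\pmod{\ell^s}\quad\Longrightarrow\quad\ff'[M,x]\equiv0\pmod{\ell^s}.
\end{equation}

\textbf{Step 2: the choice of $\ell$ and $s$.} Apply Lemma \ref{lemm:exist} to $\ff'$. We obtain an eigenform $\hh_0$, with eigenvalues $t_0(Q)$ and newform $F_0$. Let $\ell$ be a sufficiently large prime which splits completely in the coefficient field of $F_0$. Then $\ell$ divides no negative exponent of $\ff$, the number $\{\ff',\hh_0\}$ is a unit of $\OO$, and Lemma \ref{lemm:rigid} applies at all odd $p\mid k$. By Ribet's theorem on non-CM newforms \cite{Ri85}, the image of $\bar r_0$ contains $\SL(\F_\ell)$. Hence it is $\GL(\F_\ell)$.

Let $\mathbb H$ be the polynomial ring over $\OO$ in the $T_Q$ with $Q\nmid6k\ell$. We regard systems of eigenvalues as homomorphisms on $\mathbb H$. Take $s$ from Lemma \ref{lemm:key} for $\hh_0$. For $P\in\mathbb H$, that lemma applies to $P\ff'$, and $\{P\ff',\hh_0\}=t_0(P)\{\ff',\hh_0\}$ by \eqref{eq:adjoint}. Therefore
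\begin{equation}\label{eq:star}
P\ff'[\ell,0]\equiv0\pmod{\ell^s}\quad\Longrightarrow\quad t_0(P)\in\mathfrak l .
\end{equation}

\textbf{Step 3: reduction to holomorphic forms.} We may assume $\alpha\ge s$. Let $\bg$ be $\ff'$ or one of the $\ff^\varepsilon$. Then $\bg[\ell,0]$ has level $\ell^2$ and is holomorphic at $\infty$. The form $E=\Delta^{\ell^2}/\Delta(\ell^2\tau)$ is congruent to $1$ modulo $\ell$ and vanishes at all other cusps of $\Gamma_0(\ell^2)$. For large $n$, the form $E^{\ell^n}\bg[\ell,0]$ is thus holomorphic and congruent to $\bg[\ell,0]$ modulo $\ell^\alpha$. The operators \eqref{eq:hecke} in the two weights also agree modulo $\ell^\alpha$.

This holomorphic form has rational coefficients and generates an $\mathbb H$-module which is free of finite rank over $\OO$. Triangularize the action. We get a stable filtration with quotients free of rank one. On these quotients $\mathbb H$ acts by the eigenvalues $t_1,\dots,t_d$ of eigenforms with the same sign vector as $\bg$. We call them the eigenforms of $\bg$. For $P_1,\dots,P_d\in\mathbb H$, the filtration shows that
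\begin{equation}\label{eq:kill}
t_h(P_h)\in\ell^\alpha\OO\text{ for all }h\quad\Longrightarrow\quad P_1\cdots P_d\,\bg[\ell,0]\equiv0\pmod{\ell^\alpha}.
\end{equation}

\textbf{Step 4: where $\bar r_0$ occurs.} Some eigenform of $\ff'$ has $\bar r\cong\bar r_0$. Otherwise, for each $h$ there is a prime $Q$ with $t_h(Q)\not\equiv t_0(Q)\pmod{\mathfrak l}$, and taking $P_h=T_Q-t_h(Q)$ in \eqref{eq:kill} contradicts \eqref{eq:star}. Any eigenform with $\bar r\cong\bar r_0$ is cuspidal, as $\bar r_0$ is irreducible. By Lemmas \ref{lemm:sign} and \ref{lemm:rigid}, two such eigenforms of type $\rho$ with sign vectors have the same sign at every odd $p\mid k$. Distinct sign vectors differ at two or more primes, hence at an odd prime. So no eigenform of $\ff^\varepsilon$ with $\varepsilon\ne\varepsilon'$ has $\bar r\cong\bar r_0$.

\textbf{Step 5: the progression.} Apply Lemma \ref{lemm:cheb} to each eigenform of each $\ff^\varepsilon$ with $\varepsilon\ne\varepsilon'$. Its eigenvalues lie in a number field, so a product of sufficiently many of the resulting factors $t_h(Q)-\omega$ lies in $\ell^\alpha\OO$. By \eqref{eq:kill}, there is a finite set $\mathcal Q$ of primes not dividing $6k\ell$, with $\omega_Q\in\{0,1\}$ for $Q\in\mathcal Q$, such that the operators
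\[
P=\prod_{Q\in\mathcal Q}(T_Q-\omega_Q),\qquad P'=\prod_{Q\in\mathcal Q}(Q-1)\bigl(T_Q^2-(Q+1)^2\bigr)
\]
satisfy
\begin{equation}\label{eq:P}
P\ff^\varepsilon[\ell,0]\equiv0\pmod{\ell^\alpha}\quad(\varepsilon\ne\varepsilon'),\qquad t_0(P'P)\notin\mathfrak l .
\end{equation}

Let $L=\prod_{Q\in\mathcal Q}Q$, and let $C$ be the set of $\nu\in\bigcap_QC_Q^{\omega_Q}$ with $\nu\equiv0\pmod\ell$. Let $\bg$ have weight $-\frac12$ and coefficients $c_y(\nu)$. By \eqref{eq:hecke}, for $\nu\in C$ the coefficient of $q^\nu$ in the $y$-th component of $P\bg$ is $L^2c_{Ly}(L^2\nu)$. So \eqref{eq:fj} and \eqref{eq:P} give $f_j[L^2C]\equiv0\pmod{\ell^\alpha}$. The set $L^2C$ is a finite union of residue classes modulo $M=\ell L^4$.

Suppose that $f_{j'}[L^2C]\equiv0\pmod{\ell^s}$. By \eqref{eq:inherit} the same holds for $\ff'$, and hence $(P\ff')[C]\equiv0\pmod{\ell^s}$. Apply Lemma \ref{lemm:trace}(b) to the primes of $\mathcal Q$ one after another. This gives $P'P\ff'[\ell,0]\equiv0\pmod{\ell^s}$, which contradicts \eqref{eq:star} and \eqref{eq:P}. Thus one of the residue classes in $L^2C$ has both required properties.
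\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main}]
By Theorem \ref{thm:transfer}, $\beta\succeq\beta'$ implies $\beta\to\beta'$. The set $I_p^+(k/2)$ contains all $i$ with $0\le i\le e^*/2$, and $k_{k/2}=1$. So (i) follows from Theorems \ref{thm:crit} and \ref{thm:converse}. Its last assertion holds because every $k_\beta$ divides $k/(k,2)$, with equality for some $\beta$.

If $k/(k,2)$ is squarefree, then $I_p^+(\beta)=\{0\}$ always. Moreover $I_p^-(\beta)$ is $\{0\}$ if $p\mid k_\beta$ and is empty otherwise. Hence $\beta\succeq\beta'$ exactly when $k_{\beta'}$ is prime or divides $k_\beta$. In every other case Theorem \ref{thm:converse} applies.
\end{proof}

\section{Congruences for $k=9$ and $k=56$}\label{sec:examples}

By the triple product identity,
\begin{equation}\label{eq:theta}
\eta^kf_j=\sum_{n_1+\dots+n_k=j}q^{(n_1^2+\dots+n_k^2)/2-j^2/2k}.
\end{equation}
This is the theta series of a coset of the root lattice $A_{k-1}$.

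\subsection{Proof of Theorem \ref{thm:examples}(i)}
Let $k=9$. The set $I_3^+$ is $\{0,1\}$ for $j=0,3$ and is $\{0\}$ for $j=1,2,4$. So $7/2\not\succeq9/2$. By Theorems \ref{thm:crit} and \ref{thm:transfer}, it is enough to pass congruences from $f_1$ to $f_0$.

The series $\eta^9f_0=1+72q+756q^2+2184q^3+5742q^4+\cdots$ is the theta series of $A_8$. The cosets with $j=0,3,6$ form the lattice $E_8$, so $\eta^9(f_0+2f_3)$ is the Eisenstein series $E_4$. Thus
\[
\eta^9(f_0-f_3)=1-12q+54q^2-84q^3-147q^4+\cdots=\eta(\tau)^{12}/\eta(3\tau)^4 .
\]
The last equality follows from the valence formula, since both sides lie in $M_4(\Gamma_0(9))$ and agree through $q^4$. By \cite{BBG94},
\[
\eta(\tau)^3/\eta(3\tau)=\sum_{a,b\in\Z}\etp{\tfrac{a-b}3}q^{a^2+ab+b^2}.
\]
The terms with exponent divisible by $3$ are those with $a\equiv b\pmod3$, and they sum to $\sum q^{3(a^2+ab+b^2)}$. Hence $f_{3,3/2}(3\tau)$ is a subseries of $f_0-f_3=\eta(\tau)^3/\eta(3\tau)^4$.

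Suppose that $f_1[M,x]\equiv0\pmod m$ with $(Mm,6)=1$. The vector $\delta_0-\frac12(\delta_3+\delta_6)$ lies in $N_0^+\subseteq\mathcal A_3\delta_1$. By Proposition \ref{prop:transfer}, $f_0-f_3$ satisfies the same congruence. Hence $f_{3,3/2}[M,x/3]\equiv0\pmod m$. Theorem \ref{thm:transfer} with $k=3$, $\beta=\beta'$ and $a=3$ gives $f_{3,3/2}[M,3x]\equiv0\pmod m$ as well. Now use Kolitsch's identity (see \cite{LW18})
\begin{equation}\label{eq:kolitsch}
c\phi_9(n)=c\phi_3(n/3)+3c\phi_3(3n-1).
\end{equation}
If $\nu=n-\frac38$, the two values on the right occur in $f_{3,3/2}$ at the exponents $\nu/3$ and $3\nu$. Therefore $f_0[M,x]\equiv0\pmod m$. \qed

\subsection{Proof of Theorem \ref{thm:examples}(ii)}
Let $k=56$, and work modulo $13$. Put $Uf(\tau)=f[13,0](\tau/13)$. We must show that $Uf_{21}\equiv Uf_7\equiv0$. By Theorem \ref{thm:transfer} it suffices to treat $f_7$.

Write $u_a$, for $a\in\Z/4\Z$, for the functions $f_a$ belonging to $k=4$. From $F_{56}(q,\zeta)\equiv F_4(q,\zeta)F_4(q^{13},\zeta^{13})$ and \eqref{eq:theta} we get
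\[
f_j\equiv\sum_{n\in\Z}u_{j-13n}(\tau)\,u_n(13\tau)\,q^{13(j-14n)^2/112}.
\]
Hence
\begin{equation}\label{eq:56}
Uf_7\equiv\sum_{n\in\Z}(Uu_{3-n})\,u_n\,q^{7(1-2n)^2/16}.
\end{equation}
Let $\Phi=\eta(\tau)^6\eta(2\tau)^6$. The isometry $A_3\cong D_3$ gives
\[
\eta^4u_1=\tfrac12\Bigl(\sum_nq^{(n+1/2)^2/2}\Bigr)^3,\qquad\eta^4(u_0-u_2)=\Bigl(\sum_n(-1)^nq^{n^2/2}\Bigr)^3 .
\]
By the product expansions of these theta series,
\begin{equation}\label{eq:Phi}
\eta^{13}u_1=4\Phi(\tau),\qquad\eta^{13}(u_0-u_2)=\Phi(\tau/2).
\end{equation}

The form $\Phi$ has weight $6$ on $\Gamma_0(2)$, with a character. By the usual criterion for eta-quotients, $\Phi(13\tau)/\Phi(\tau)$ is invariant under $\Gamma_0(26)$. So the classical Hecke operator at $13$ preserves the space of cusp forms with this character. That space is spanned by $\Phi$, which has no zero in the upper half plane and has order $3/4$ at both cusps. Therefore $U\Phi\equiv c\Phi$ for some integer $c$.

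The exponents of $\eta^{13}u_0$ and $\eta^{13}u_2$ lie in $\frac38+\Z$ and $\frac78+\Z$ respectively, and $U$ interchanges these two classes. Also $U(\eta^{13}u_a)\equiv\eta\,Uu_a$. So \eqref{eq:Phi} yields
\[
Uu_{\pm1}\equiv c\eta^{12}u_1,\qquad Uu_0\equiv-c\eta^{12}u_2,\qquad Uu_2\equiv-c\eta^{12}u_0 .
\]
For even $n$, the terms of \eqref{eq:56} with indices $n$ and $1-n$ are $c\eta^{12}u_1u_n$ and $-c\eta^{12}u_nu_1$, multiplied by the same power of $q$. They cancel, and so $Uf_7\equiv0$. \qed

\section{Miscellaneous observations and future works}\label{sec:misc}

\subsection{On the representation}
The module $N_i^+$ is nonzero for $0\le i\le e^*/2$, and $N_i^-$ is nonzero for $0\le i<e^*/2$. Counting the summands in the proof of Theorem \ref{thm:crit}, we find that the span of the $f_{k,\beta}$ is a sum of
\[
\bigl\lceil\tfrac12\sigma_0(k/(k,2))\bigr\rceil
\]
inequivalent irreducible representations, where $\sigma_0$ counts divisors. This is the number $\mathfrak m_k$ tabulated in \cite{CZ25} for $k\le18$.

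Question 7.10 of \cite{CZ25} asks whether the linear combination realizing $\beta\succeq\beta'$ can always be taken with algebraic integer coefficients. It cannot. For $k=3$, the module generated by $f_{3,3/2}$ and $2f_{3,1/2}$ over $\overline\Z[1/3]$ is stable under modular transformations, and it does not contain $f_{3,1/2}$.

\subsection{More congruences}
Combining \cite[Theorem 1.4]{CZ25} with \eqref{eq:kolitsch} and Theorem \ref{thm:transfer}, we obtain for every $\beta\in\mathfrak B_9$ and $\alpha\ge1$ that
\[
c\psi_{9,\beta}(n)\equiv0\pmod{5^{\lfloor\alpha/2\rfloor}}\quad\text{whenever}\quad n+\kappa_\beta\equiv0\pmod{5^\alpha}.
\]

For $\ell\nmid6k$, Chen \cite[Theorem 1.1]{Ch26} proved that $f_{k,\beta}[\ell,0]\equiv0\pmod\ell$ holds for all $\beta$ exactly in the following cases: $\ell=5$ and $k\equiv1,2$; $\ell=7$ and $k\equiv1,4,5$; $\ell=11$ and $k\equiv1,5,7\pmod\ell$. For prime $k$ he deduced that the same list describes this congruence for $c\phi_k$ alone. By Corollary \ref{coro:main}(i), this remains true whenever $k$ is a prime power or twice a prime power.

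In view of Theorem \ref{thm:examples}(i), we leave the following problem open.

\begin{oq}
For which $k$ is there a pair with $\beta\to\beta'$ but $\beta\not\succeq\beta'$?
\end{oq}

\begin{thebibliography}{GSS24}
\bibitem[AAT22]{AAT22} S. Ahlgren, P. B. Allen and S. Tang, \emph{Congruences like Atkin's for the partition function}, Trans. Amer. Math. Soc. Ser. B 9 (2022).
\bibitem[An84]{An84} G. E. Andrews, \emph{Generalized Frobenius partitions}, Mem. Amer. Math. Soc. 49 (1984), no. 301.
\bibitem[BM07]{BM07} E. M. Baruch and Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. 17 (2007).
\bibitem[Bo99]{Bo99} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).
\bibitem[BBG94]{BBG94} J. M. Borwein, P. B. Borwein and F. G. Garvan, \emph{Some cubic modular identities of Ramanujan}, Trans. Amer. Math. Soc. 343 (1994).
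\bibitem[Br99]{Br99} J. H. Bruinier, \emph{Nonvanishing modulo $\ell$ of Fourier coefficients of half-integral weight modular forms}, Duke Math. J. 98 (1999).
\bibitem[BS10]{BS10} J. H. Bruinier and O. Stein, \emph{The Weil representation and Hecke operators for vector valued modular forms}, Math. Z. 264 (2010).
\bibitem[Ca86]{Ca86} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem[Ch26]{Ch26} R. Chen, \emph{Canonical Ramanujan-type congruences for generalized Frobenius partitions}, arXiv:2612.44033.
\bibitem[CZ25]{CZ25} R. Chen and X.-J. Zhu, \emph{Correspondence among congruence families for generalized Frobenius partitions via modular permutations}, arXiv:2506.16823.
\bibitem[DR73]{DR73} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.
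\bibitem[Di95]{Di95} F. Diamond, \emph{The refined conjecture of Serre}, in Elliptic curves, modular forms and Fermat's last theorem, International Press, 1995.
\bibitem[GSS24]{GSS24} F. G. Garvan, J. A. Sellers and N. A. Smoot, \emph{Old meets new: connecting two infinite families of congruences modulo powers of 5 for generalized Frobenius partition functions}, Adv. Math. 454 (2024).
\bibitem[Ge76]{Ge76} S. Gelbart, \emph{Weil's representation and the spectrum of the metaplectic group}, Lecture Notes in Math. 530, Springer, 1976.
\bibitem[JRW22]{JRW22} Y. Jiang, L. Rolen and M. Woodbury, \emph{Generalized Frobenius partitions, Motzkin paths, and Jacobi forms}, J. Combin. Theory Ser. A 190 (2022).
\bibitem[On00]{On00} K. Ono, \emph{Distribution of the partition function modulo $m$}, Ann. of Math. 151 (2000).
\bibitem[PR12]{PR12} P. Paule and C.-S. Radu, \emph{The Andrews--Sellers family of partition congruences}, Adv. Math. 230 (2012).
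\bibitem[Ra13]{Ra13} C.-S. Radu, \emph{Proof of a conjecture by Ahlgren and Ono on the non-existence of certain partition congruences}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[Rau23]{Rau23} M. Raum, \emph{Relations among Ramanujan-type congruences II}, Forum Math. 35 (2023).
\bibitem[Ri85]{Ri85} K. A. Ribet, \emph{On $\ell$-adic representations attached to modular forms II}, Glasgow Math. J. 27 (1985).
\bibitem[Ri90]{Ri90} K. A. Ribet, \emph{On modular representations of $\operatorname{Gal}(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).
\bibitem[Se73]{Se73} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. 350, Springer, 1973.
\bibitem[Sh73]{Sh73} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973).
\bibitem[Sk08]{Sk08} N.-P. Skoruppa, \emph{Jacobi forms of critical weight and Weil representations}, in Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008.
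\bibitem[SZ88]{SZ88} N.-P. Skoruppa and D. Zagier, \emph{Jacobi forms and a certain space of modular forms}, Invent. Math. 94 (1988).
\bibitem[Tr06]{Tr06} S. Treneer, \emph{Congruences for the coefficients of weakly holomorphic modular forms}, Proc. London Math. Soc. 93 (2006).
\bibitem[Wa91]{Wa91} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991).
\bibitem[Wan18]{LW18} L. Wang, \emph{Congruences modulo powers of 3 for 3- and 9-colored generalized Frobenius partitions}, arXiv:1801.07949.
\bibitem[WW25]{WW25} K. Wang and Y. Wang, \emph{Congruence families modulo powers of 7 for 4-colored generalized Frobenius partitions}, arXiv:2509.23237.
\end{thebibliography}

\end{document}
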